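\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Heis}{\mathbb H}
\newcommand{\pilip}{\pi^{\rm Lip}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title[Rank-essential groups and winding numbers]{Rank-essential homotopy
groups, Heisenberg groups and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C17; Secondary 55M25, 55Q25, 55Q40}

\begin{document}
\sloppy

\begin{abstract}
Haj\l{}asz, Schikorra and Tyson showed that $\pi_n(\Sph^n)$ and
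$\pi_{4n-1}(\Sph^{2n})$ are rank-essential, and deduced that the Lipschitz
homotopy groups $\pilip_n(\Heis_n)$ and $\pilip_{4n-1}(\Heis_{2n})$ of the
Heisenberg groups are nontrivial. For the second family they extended the Hopf
invariant to Lipschitz mappings of low rank by means of the $L^p$-Hodge
decomposition. We replace this by a one-page argument which uses only the area
formula and the Brouwer degree. A low-rank extension, paired with its own
translates, gives a mapping between spaces of equal dimension whose Jacobian
vanishes. Such a mapping omits almost every point, and a count of two preimages
leads to a contradiction.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The purpose of this paper is to give an elementary proof of the main theorem of
Haj\l{}asz, Schikorra and Tyson \cite{HST} on Lipschitz homotopy groups of
Heisenberg groups. The theorem has two parts. One concerns $\pi_n(\Sph^n)$ and
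follows at once from the area formula and degree theory. The other concerns
$\pi_{4n-1}(\Sph^{2n})$ and is obtained in \cite{HST} from a theory of Sobolev
differential forms. We show that the two tools which settle the first part
settle the second as well.

We write $\Heis_n$ for the Heisenberg group, that is, for $\R^{2n+1}$ with the
Carnot-Carath\'eodory metric, and $\B^m$ for the closed unit ball of $\R^m$. The
groups $\pilip_m(\Heis_n)$, introduced in \cite{DHLT}, arise when only Lipschitz
mappings and Lipschitz homotopies are admitted in the usual definition of
$\pi_m$. If $\pilip_m(\Heis_n)$ is trivial, then every Lipschitz mapping
$\Sph^m\to\Heis_n$ has a Lipschitz extension to $\B^{m+1}$. The group is trivial
when $m<n$, \cite{WY1}, and when $m>n=1$, \cite{WY2}, but not when $m=n$,
\cite{BF}. Two standard facts connect these groups with spheres (see
\cite{BF,DHLT,HST}). We include their proofs in Section~\ref{heis}.

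\begin{proposition}
\label{rank}
A Lipschitz mapping $G:\B^m\to\Heis_n$ is also Lipschitz with respect to the
Euclidean metric of $\R^{2n+1}$, and $\rank dG\leq n$ a.e.
\end{proposition}

\begin{proposition}
\label{sphere}
For every $n\geq1$ there is a smooth embedding $\phi:\Sph^n\to\R^{2n+1}$ which
is Lipschitz as a mapping into $\Heis_n$.
\end{proposition}

The next definition, and the theorem and proof which follow it, come from
\cite{HST}.

\begin{definition}
A smooth mapping $f:\Sph^m\to\Sph^n$ has {\em property} (R) if it has no
Lipschitz extension $F:\B^{m+1}\to\R^{n+1}$ with $\rank dF\leq n$ a.e. The group
$\pi_m(\Sph^n)$ is {\em rank-essential} if such a mapping $f$ exists.
\end{definition}

\begin{theorem}
\label{transfer}
The group $\pilip_m(\Heis_n)$ is nontrivial whenever $\pi_m(\Sph^n)$ is
rank-essential.
\end{theorem}

\begin{proof}
Let $f$ have property (R). Since $\phi$ is a smooth embedding, there is a smooth
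$\Psi:\R^{2n+1}\to\R^{n+1}$ with $\Psi\circ\phi={\rm id}$. If
$G:\B^{m+1}\to\Heis_n$ were a Lipschitz extension of $\phi\circ f$, then by
Proposition~\ref{rank} the mapping $\Psi\circ G$ would be a Lipschitz extension
of $f$ of rank at most $n$ a.e. So $\phi\circ f$ has no such extension $G$.
\end{proof}

Here is the theorem that we reprove.

\begin{theorem}[Haj\l{}asz, Schikorra, Tyson]
\label{main}
For every $n\geq 1$, both $\pi_n(\Sph^n)$ and $\pi_{4n-1}(\Sph^{2n})$ are
rank-essential. Consequently $\pilip_n(\Heis_n)\neq\{0\}$ and
$\pilip_{4n-1}(\Heis_{2n})\neq\{0\}$.
\end{theorem}

For the first family we keep the argument of \cite{HST}, which is the model for
what follows.

\begin{proof}[Proof that $\pi_n(\Sph^n)$ is rank-essential]
Let $F:\B^{n+1}\to\R^{n+1}$ be a Lipschitz extension of the identity of $\Sph^n$
with $\rank dF\leq n$ a.e. By the area formula (Lemma~\ref{null}), $F$ omits an
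interior point $q$ of the ball. Projecting radially from $q$ we obtain a
retraction of $\B^{n+1}$ onto $\Sph^n$, which is impossible.
\end{proof}

This reasoning cannot be applied to $F$ when the domain has larger dimension
than the target, because Sard's theorem then fails for Lipschitz mappings
\cite{Kaufman}. Indeed, Wenger and Young \cite[Theorem~2]{WY2} proved that no
mapping $\Sph^m\to\Sph^n$ has property (R) if $n<m<2n-1$.

The proof for $\pi_{4n-1}(\Sph^{2n})$ in \cite{HST} starts from Hopf's examples
and Whitehead's integral formula for the Hopf invariant. The formula is extended
to Lipschitz mappings of low rank and shown to be invariant under homotopies of
low rank. This requires Sobolev primitives of weakly closed forms, which come
from the $L^p$-Hodge decomposition and elliptic regularity, and their
restrictions to almost every slice of a homotopy. The later treatments known to
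us also construct primitives of pulled-back forms: the survey \cite{Schikorra},
the quantitative version for smooth mappings in \cite{Kumanduri}, and the
H\"older version in \cite{HMS}. Haj\l{}asz \cite{Hajlasz} proved
$\pilip_{n+1}(\Heis_n)\neq\{0\}$ for $n\geq2$ without forms, using pure
unrectifiability and a dimension estimate of Gromov. This covers
$\pilip_3(\Heis_2)$, but neither the other groups $\pilip_{4n-1}(\Heis_{2n})$
nor property (R).

Our approach is to make the dimensions equal. Let $k=2n$, and let $F$ be a
mapping from $\R^{2k}$ to $\R^{k+1}$ of rank at most $k$. For a fixed vector
$v$, the mapping
$$
(z,t)\longmapsto \big(F(z),F(z+tv)\big)
$$
depends on $2k+1$ variables and has rank at most $2k$. Its linear projections to
$\R^{2k+1}$ therefore omit almost every point, and the winding number about an
omitted point does not depend on $t$. For an explicit $f$ we find that this
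number is $0$ at $t=0$ and $\pm2$ at $t=1$. The argument needs no differential
forms, no approximation of $F$, and no facts about the Hopf invariant.

The topological ingredients are classical. Our $f$ is the Whitehead product of
the identity of $\Sph^k$ with itself \cite{Whitehead}, and the number $2$ is its
Hopf invariant; see \cite[Section~4.B]{Hatcher}. Comparing a mapping with its
translates amounts to computing a linking number by counting overcrossings; for
related descriptions of Hopf invariants see \cite{BS,Elliott}. The closest
earlier argument that we know is due to Guth \cite[Section~4]{Guth}. He reads
the Hopf invariant of $f:\Sph^3\to\Sph^2$ from the image under $f\times f$ of a
chain joining the diagonal to the bouquet, and bounds the volume of this image
by the $2$-dilation of $f$. What we add is to apply a product construction to
the {\em extension} $F$, one dimension higher, where the rank condition yields a
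point missing from the image.

Section~\ref{heis} contains the proofs of Propositions~\ref{rank}
and~\ref{sphere}. Section~\ref{tools} states the two textbook facts that we use,
and Section~\ref{proof} completes the proof of Theorem~\ref{main}. These last
two sections do not depend on Section~\ref{heis}. The method of \cite{HST} gives
property (R) for every mapping with nonzero Hopf invariant, and in
Section~\ref{hopf}, which is not needed for Theorem~\ref{main}, we check that
ours does too. We do not discuss the separate result of \cite{HST} on Sobolev
mappings.

\section{The Heisenberg groups}
\label{heis}

We use coordinates $(\xi,\eta,\tau)\in\R^n\times\R^n\times\R$ on $\Heis_n$. An
absolutely continuous curve is {\em horizontal} if
\begin{equation}
\label{horizontal}
\tau'=2(\eta\cdot\xi'-\xi\cdot\eta')\quad\mbox{a.e.,}
\end{equation}
and its length is then $\int|(\xi',\eta')|$. The Carnot-Carath\'eodory distance
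between two points is the infimum of the lengths of the horizontal curves
joining them.

\begin{proof}[Proof of Proposition~\ref{rank}]
By \eqref{horizontal}, the increments of the coordinates along a horizontal
curve of length $\ell$ starting at $(\xi,\eta,\tau)$ satisfy
$$
|(\Delta\xi,\Delta\eta)|\leq\ell,
\qquad
|\Delta\tau-2(\eta\cdot\Delta\xi-\xi\cdot\Delta\eta)|\leq2\ell^2.
$$
Hence $G=(X,Y,T)$ is Lipschitz in the Euclidean sense, and wherever it is
differentiable,
\begin{equation}
\label{contact}
\partial_iT=2(Y\cdot\partial_iX-X\cdot\partial_iY).
\end{equation}
In the sense of distributions,
$$
\partial_j(Y\cdot\partial_iX)-\partial_i(Y\cdot\partial_jX)
=\partial_iX\cdot\partial_jY-\partial_jX\cdot\partial_iY,
$$
as one sees by mollifying $X$, and the same holds with $X$ and $Y$ exchanged. So
$\partial_j\partial_iT=\partial_i\partial_jT$ gives
$\partial_iX\cdot\partial_jY=\partial_jX\cdot\partial_iY$ a.e. This says that
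the image of $d(X,Y)$ is orthogonal to its own image under the rotation
$(\xi,\eta)\mapsto(-\eta,\xi)$ of $\R^{2n}$. Its dimension is thus at most $n$.
By \eqref{contact}, $dG$ has the same rank as $d(X,Y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sphere}]
For $(s,a)\in\Sph^n\subset\R\times\R^n$ let
$$
\phi(s,a)=\big(a,\ sa,\ \tfrac23s^3-2s\big).
$$
The last coordinate is strictly decreasing in $s\in[-1,1]$, so $\phi$ is
injective. If $d\phi$ annihilates a tangent vector $(s',a')$, then $a'=0$ and
$s'a=0$. Tangency gives $s's=0$, and hence $s'=0$. Thus $\phi$ is an embedding.
Along the image of a smooth curve in $\Sph^n$ both sides of \eqref{horizontal}
equal $-2|a|^2s'$. Arcs of great circles are therefore mapped to horizontal
curves, with lengths increased by at most a fixed factor, and so $\phi$ is
Lipschitz into $\Heis_n$.
\end{proof}

\section{The area formula and winding numbers}
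\label{tools}

The area formula \cite[Theorem~3.2.3]{Federer} gives
$|\Phi(E)|\leq\int_E|\det d\Phi|$ for a Lipschitz mapping $\Phi$ from a compact
set $E\subset\R^N$ to $\R^N$. In particular we have

\begin{lemma}
\label{null}
Let $E\subset\R^N$ be a closed ball or box. If $\Phi:E\to\R^N$ is Lipschitz and
$\rank d\Phi<N$ a.e., then $\Phi(E)$ has measure zero.
\end{lemma}

Let $M$ be a closed oriented $N$-manifold, and let
$\psi=(\psi_0,\psi_1):M\to\R\times\R^N$ be a continuous mapping that omits a
point $q=(s,c)$. The {\em winding number} $w(\psi,q)$ is the degree of
$(\psi-q)/|\psi-q|:M\to\Sph^N$. It is unchanged by homotopies that omit $q$, and
it can be found by counting the points which $\psi$ sends to a ray issuing from
$q$.

\begin{lemma}
\label{ray}
Let $Z=\{z\in M:\ \psi_1(z)=c,\ \psi_0(z)>s\}$. If $\psi$ is smooth near $Z$ and
$\det d\psi_1\neq0$ on $Z$, then
$$
w(\psi,q)=\sum_{z\in Z}\sgn\det d\psi_1(z).
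$$
\end{lemma}

\begin{proof}
The set $Z$ is the preimage of $(1,0)\in\Sph^N$ under $(\psi-q)/|\psi-q|$. In the
chart $(\zeta_0,\zeta_1)\mapsto\zeta_1/\zeta_0$ around $(1,0)$ this mapping reads
$(\psi_1-c)/(\psi_0-s)$. On $Z$ its derivative is a positive multiple of
$d\psi_1$. Finally, the degree is the sum of the local degrees at the preimages
of a point \cite[Chapter~VIII, \S4]{Dold}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Let $k=2n$. In view of Section~\ref{intro}, all that is left is to find a
mapping $f:\Sph^{2k-1}\to\Sph^k$ with property (R).

We work on the torus $\T=\R^k/4\Z^k$, and write $|x|$ for the distance from
$x\in\T$ to $0$. The vector $e=(2,\ldots,2)\in\R^k$ satisfies $2e=0$ in $\T$, and
\begin{equation}
\label{far}
|x|\leq1\quad\Longrightarrow\quad|x+e|\geq1.
\end{equation}
Points of $\T\times\T$ are written $z=(x,y)$, and $\B^{2k}$ is identified with
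the unit ball about $0$ in $\T\times\T$. Let
$p=(-1,0)\in\Sph^k\subset\R\times\R^k$.

\medskip\noindent
{\em Step 1: the mapping $f$.}
Fix a smooth $u:\T\to\Sph^k$ which equals $p$ for $|x|\geq1/2$ and maps
$\{|x|<1/2\}$ diffeomorphically onto $\Sph^k\setminus\{p\}$. (For instance, take
$u(x)=(\cos\theta(|x|),\,\sin\theta(|x|)\,x/|x|)$, where $\theta$ is smooth,
$\theta(r)=r$ near $0$, $\theta'>0$ on $[0,1/2)$ and $\theta=\pi$ on
$[1/2,\infty)$.) Put
$$
W(x,y)=
\begin{cases}
u(x)&\mbox{if }|y|>1/2,\\
u(y)&\mbox{if }|x|>1/2.
\end{cases}
$$
Where both formulas apply they both give $p$. So $W$ is a smooth mapping into
$\Sph^k$, defined on a neighborhood of $\{|x|^2+|y|^2\geq1\}$. Let $f$ be its
restriction to $\Sph^{2k-1}$.

Suppose that $f$ has a Lipschitz extension $F:\B^{2k}\to\R^{k+1}$ with
$\rank dF\leq k$ a.e. Setting $F=W$ outside the ball, we obtain a Lipschitz
mapping
$$
F=(h,g):\T\times\T\to\R\times\R^k,\qquad\rank dF\leq k\ \mbox{ a.e.}
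$$

\medskip\noindent
{\em Step 2: an omitted point.}
Let $v=(e,e)$. For $z\in\T\times\T$ and $0\leq t\leq1$ define
\begin{equation}
\label{Phi}
\Phi(z,t)=\big(h(z)+h(z+tv),\ g(z),\ g(z+tv)\big)\in\R^{2k+1}.
\end{equation}
By Fubini's theorem, for almost every $(z,t)$ the derivative of $F$ exists and
has rank at most $k$ at both $z$ and $z+tv$. Since $\Phi(z,t)$ is a linear
function of $F(z)$ and $F(z+tv)$, we have $\rank d\Phi\leq2k$ a.e. By
Lemma~\ref{null}, applied on $[0,4]^{2k}\times[0,1]$, the image of $\Phi$ has
measure zero. Hence $\Phi$ omits a point $q=(s,a,b)\in\R\times\R^k\times\R^k$ of
the nonempty open set given by
\begin{equation}
\label{q}
1<s<\tfrac32,\qquad 0<|a|<\tfrac12,\qquad 0<|b|<\tfrac12,\qquad a\neq b.
\end{equation}
It follows that $\Phi(\cdot,0)$ and $\Phi(\cdot,1)$ have the same winding number
about $q$.

\medskip\noindent
{\em Step 3: the count.}
By Lemma~\ref{ray}, we have to count with signs the solutions $z$ of
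\begin{equation}
\label{system}
g(z)=a,\qquad g(z+tv)=b,\qquad h(z)+h(z+tv)>s.
\end{equation}
For $t=0$ there are none, because $a\neq b$. So the winding number is $0$.

Let $t=1$. If one of the points $z$, $z+v$ lies in $\B^{2k}$, then by
\eqref{far} the other is mapped by $F$ to $p$. There $g=0$, so \eqref{system}
fails. At a solution, therefore, $F(z)=W(z)$ and $F(z+v)=W(z+v)$ both belong to
$\Sph^k$. Their first coordinates have sum greater than $1$, so both are
positive, and
\begin{equation}
\label{hat}
F(z)=\hat a:=\big(\sqrt{1-|a|^2},\,a\big),\qquad
F(z+v)=\hat b:=\big(\sqrt{1-|b|^2},\,b\big).
\end{equation}
Conversely, \eqref{hat} implies \eqref{system}, since $\sqrt3>s$.

Let $x_a=u^{-1}(\hat a)$ and $x_b=u^{-1}(\hat b)$. By the definition of $W$, a
solution $z=(x,y)$ has one of $x,y$ equal to $x_a$ and one equal to $x_b+e$.
These two points of $\T$ are different by \eqref{far}. So the only candidates are
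$$
z_1=(x_a,\,x_b+e)\qquad\mbox{and}\qquad z_2=(x_b+e,\,x_a),
$$
and by \eqref{far} both satisfy \eqref{hat}. Let $\bar u$ denote the last $k$
coordinates of $u$. Near $z_1$ and $z_2$ the mapping $\Phi(\cdot,1)$ is smooth,
and its last $2k$ coordinates are, respectively,
$$
\big(\bar u(x),\,\bar u(y+e)\big)\qquad\mbox{and}\qquad
\big(\bar u(y),\,\bar u(x+e)\big).
$$
The first has nonzero Jacobian at $z_1$, because $\hat a$ and $\hat b$ lie in the
open upper hemisphere. The second is the first composed with
$(x,y)\mapsto(y,x)$, which takes $z_2$ to $z_1$ and has determinant $(-1)^k=1$.
The two signs agree, so the winding number of $\Phi(\cdot,1)$ is $\pm2$.

This contradicts Step 2. Hence $f$ has property (R), and the statements about
Heisenberg groups follow from Theorem~\ref{transfer}.
\qed

\section{Mappings with nonzero Hopf invariant}
\label{hopf}

Let $k$ be even. We use the original definition \cite{Hopf}: the Hopf invariant
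$\mathcal Hf$ of a smooth $f:\Sph^{2k-1}\to\Sph^k$ is the linking number of the
oriented preimages of any two distinct regular values. It depends only on the
homotopy class of $f$.

\begin{proposition}
If $\mathcal Hf\neq0$, then $f$ has property {\rm (R)}.
\end{proposition}

\begin{proof}
Suppose that $f$ has a Lipschitz extension $F=(h,g)$ of rank at most $k$ a.e.
A Lipschitz homotopy with values in $\Sph^k$ also has rank at most $k$ a.e., and
it can be attached to $F$ along a collar. After doing so, and after a
bi-Lipschitz change of variables, we may assume that $F$ is defined on
$[0,1]^{2k}$, equals $p$ on all faces except the bottom one, and on the bottom
face is a smooth mapping into $\Sph^k$ which equals $p$ near the boundary of that
face. Extend $F$ by $p$ to $\R^{2k-1}\times[0,\infty)$. We keep the name $f$ for
$F(\cdot,0):\R^{2k-1}\to\Sph^k$, whose Hopf invariant is still nonzero.

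Let $v=(2,0,\ldots,0)$, and define $\Phi$ by \eqref{Phi} on the box
$$
D=\big([-1,2]^{2k-1}\times[0,1]\big)\times[0,1].
$$
As in Step 2, $\Phi$ omits almost every $q$ in the set \eqref{q}. By Sard's
theorem for smooth mappings we can choose an omitted $q$ for which $\hat a$ and
$\hat b$ are regular values of $f$, and $(\hat a,\hat b)$ is a regular value of
$(x,t)\mapsto(f(x),f(x+tv))$. Since $D$ is contractible,
$w(\Phi|_{\partial D},q)=0$.

Now let $(z,t)\in\partial D$ solve \eqref{system}. Then $t\neq0$, and both $z$
and $z+tv$ lie in $(0,1)^{2k-1}\times[0,1)$, so $t\neq1$. Hence $z=(x,0)$, and
\eqref{system} is equivalent to
$$
x\in f^{-1}(\hat a),\qquad x+tv\in f^{-1}(\hat b),\qquad 0<t<1.
$$
These are the intersections of $f^{-1}(\hat a)$ with the cylinder
$$
f^{-1}(\hat b)\times[0,1]\ni(y,t)\longmapsto y-tv.
$$
The substitution $y=x+tv$ shows that the signs in Lemma~\ref{ray} are the
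intersection signs, up to a factor $\pm1$ common to all solutions. One end of the
cylinder is $f^{-1}(\hat b)$. The other is separated from $f^{-1}(\hat a)$ by a
hyperplane, so its linking number with $f^{-1}(\hat a)$ is zero. The intersection
number is therefore $\pm\mathcal Hf$, and
$w(\Phi|_{\partial D},q)=\pm\mathcal Hf\neq0$, a contradiction.
\end{proof}

\end{document}
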